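\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Electric control of collective atomic coherence\\ beyond the inhomogeneous dephasing limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reversing an electric field gradient undoes the dephasing that the gradient caused, but the revival of collective emission normally stays below the free decay of the unbroadened line. We show that electric fields alone can overcome this limit in an optically thick line with a sharp spectral edge. A gradient that falls off as $1/t$ and changes polarity once revives a pulse of duration $\tau$, with its shape preserved and with loss $\eps$, after a time
\[
T=\tau\exp\left[\big(1+o(1)\big)\frac{d}{2\ln(d/\eps)}\right],
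\]
where $d\gg1$ is the peak optical depth. The usual trade-off for reversible broadening gives $T/\tau$ of order $d$. We also prove that the exponent is optimal, including the factor $1/2$, among all single-peaked lines and all Stark shifts depending on position and time. No optical control pulse, cavity or frequency comb is used.
\end{abstract}

\section{Introduction}

Photonic quantum storage in rare-earth doped solids requires control over the phases of many dipoles with different frequencies. Electric fields are attractive for this task because they create no population in the excited state. In controlled reversible inhomogeneous broadening (CRIB) \cite{crib} and in its longitudinal form, the gradient echo memory \cite{gem}, a Stark gradient dephases the dipoles and its reversal rephases them. Min\'a\v{r} \emph{et al.} \cite{minar} tested this operation on the free induction decay (FID) of Er$^{3+}$:Y$_2$SiO$_5$. Their revivals reached more than $0.95$ of the unperturbed FID, which is the value expected for perfect rephasing. Stark gradients have since been used to store weak pulses at telecommunication wavelength \cite{lauritzen} and to reach an efficiency of $69\%$ \cite{hedges}.

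The remaining limitation is the unperturbed decay itself. Sangouard \emph{et al.} \cite{sangouard} showed that the CRIB echo is multiplied by the Fourier transform of the initial line. A line of width $W$ thus allows a storage time $T\lesssim1/W$. If its peak optical depth is $d$, it can be broadened by a factor of about $d$ before it becomes transparent. For pulses of duration $\tau$ this gives $T/\tau\lesssim d$. Other protocols that control only the frequency of two-level atoms \cite{iakoupov,kaviani} also hold the excitation in a freely dephasing coherence.

The known ways around this limit use a further resource. Stark echo modulation uses $\pi$ pulses \cite{semm}, and spin-wave storage uses a third level \cite{xu}. Atomic frequency combs \cite{afc} can be switched electrically \cite{horvath}, have stored thousands of modes \cite{gelmini}, and have reached $90\%$ efficiency in a cavity \cite{sun}, but they need of the order of $T/\tau$ prepared teeth. A strongly coupled cavity protects polaritons that lie outside the inhomogeneous line \cite{protection}.

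In this paper, we determine how long a pulse can be held in a single pass through one absorption line under electric control alone. We find that $T/\tau$ can be exponential in $d/\ln d$, and we prove a matching upper bound. Our protocol builds on several earlier ideas. Adiabatic bandwidth compression is due to Yanik and Fan \cite{yanik}, who obtained a reduction of group velocity exponential in the number of resonators per cell of a photonic structure. The motion of a polariton in $k$-space under a Stark gradient was described by H\'etet \emph{et al.} \cite{hetet}, and adiabatic storage in two-level atoms by Kaviani \emph{et al.} \cite{kaviani}. Slow light in spectral holes \cite{lauro} has also been tuned with electric fields \cite{li}. To our knowledge, the storage law obtained here and its optimality are new. All results are analytical.

\section{Stark control of collective coherence near a spectral edge}

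We first describe the mechanism without proof. Consider a square line of depth $d$ covering the detunings $[-W,0]$, and put $\beta=d/2\pi$. Lengths are measured in units of the crystal length. Light at a detuning $\delta>0$ is not absorbed, and its wave number is shifted by an amount $\beta\ln(1+W/\delta)$. Close to the edge its group velocity is about $\delta/\beta$. A gradient applied while the pulse is inside the crystal changes its wave number and pushes it towards the edge. The collective coherence stays outside the continuum of atomic frequencies, so it does not dephase.

For a gradient $\beta/t$ one finds $\delta=1/(at)$, where $a$ is a constant. Each factor $e$ in time then costs the same length $1/(a\beta)$ of crystal. The non-adiabatic loss turns out to be $d/(e^{2\pi/a}+1)$ per unit length, a thermal factor of the kind produced by an exponential redshift \cite{hawking}. A loss $\eps$ permits $a=2\pi/\ln(d/\eps)$. The crystal therefore accommodates $d/\ln(d/\eps)$ factors of $e$, half of them for slowing the pulse and half for restoring it.

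We now make this precise. For weak fields, the Maxwell--Bloch equations in retarded time are \cite{sangouard,hetet}
\begin{equation}
\partial_t\sigma=-i[\omega+\Delta(z,t)]\sigma+iE,\qquad
\partial_zE=\frac{i}{2\pi}\int\alpha(\omega)\,\sigma\,d\omega,\qquad 0\le z\le1 .
\end{equation}
Here $\alpha(\omega)\ge0$ is the optical depth at detuning $\omega$, assumed integrable, and $\Delta$ is the Stark shift. The field $E$ may be a classical amplitude or the wave function of a photon. Homogeneous decay is added in Section 4.4. With $\phi=\int^t\Delta\,dt$ and the atoms initially unexcited, elimination of $\sigma$ gives
\begin{equation}\label{prop}
\partial_zE=-e^{-i\phi}Ke^{i\phi}E,\qquad
(KF)(t)=\int_0^\infty c(s)F(t-s)\,ds,
\end{equation}
where $c(s)=\int\alpha(\omega)e^{-i\omega s}d\omega/2\pi$. If several classes of ions share the same line shape, as in pseudo-Stark splitting, the right side is averaged over their phases $\phi$.

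The input $E_{\rm in}=E(0,\cdot)$ has unit $L^2$ norm and is supported in $[-\tau,0]$. The output is $E_{\rm out}=E(1,\cdot)$, and the efficiency at a delay $T\ge\tau$ is
\[
\eta=\int_{T-\tau}^T|E_{\rm out}|^2dt .
\]
By causality we may work in $L^2(I)$ with $I=[-\tau,T]$, where $K$ is bounded. A function of $\omega$ will also denote the operator that multiplies $e^{-i\omega t}$ by that function. Since $K+K^\dagger=\alpha\ge0$, propagation in $z$ never increases the norm.

Fix constants $C_j$. We call an input \emph{admissible with bandwidth $B$}, where $1\le B\le\sqrt d$, if
\[
E_{\rm in}(t)=\tau^{-1/2}e^{-iWt}f(t/\tau),\qquad \|f\|=1,\qquad\|f^{(j)}\|\le C_jB^j,
\]
with $f$ smooth and supported in $[-1,0]$.

\begin{theorem}\label{ach}
Let $\alpha=d$ on $[-W,0]$ and $\alpha=0$ elsewhere, with one class of ions. Fix $0<\ell<1/4$ and $\zeta>0$, and put $\tau=\ell d/(4\pi W)$. For all large $d$ and every $\eps\in[1/d,1/2]$ there are a smooth Stark gradient $\Delta=zG(t)$, a delay $T$ and a phase $\theta$ such that
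\begin{equation}\label{time}
\ln\frac T\tau\ge(1-4\ell)\frac{d}{2\ln(d/\eps)}
\end{equation}
and every admissible input obeys
\begin{equation}\label{err}
\big\|E_{\rm out}-e^{i\theta}E_{\rm in}(\cdot-T)\big\|_{L^2(I)}\le\frac\eps2+CB^2d^{\zeta-1}.
\end{equation}
The constant $C$ depends only on $\ell$, $\zeta$ and the $C_j$. For some time $t_r$, the gradient vanishes outside $[0,2t_r]$, is non-negative on $[0,t_r]$, and satisfies $G(2t_r-t)=-G(t)$.
\end{theorem}

A train of $B$ disjoint smooth pulses with arbitrary complex amplitudes is admissible. The same gradient thus stores any $o(d^{(1-\zeta)/2})$ time bins and returns them in their original order.

For the converse, we call a line \emph{single-peaked} if every set $\{\omega:\alpha(\omega)>y\}$ is an interval.

\begin{theorem}\label{conv}
Let the line be single-peaked, with $\alpha\le d$ everywhere and $\alpha\ge d-1$ on an interval of length $W$. Let $d$ be large, $\tau\ge d/W$ and $\eps\in[1/d,\sqrt d]$. For any input, any number of ion classes and any Stark shifts, $\eta\ge e^{-\eps}$ implies
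\begin{equation}\label{upper}
\ln\frac{T}{2\tau}\le\left(1+C\,\frac{\ln\ln d}{\ln d}\right)\frac{d}{2\ln(d/\eps)},
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

Shorter inputs are covered by enlarging the window to $\tau=d/W$. Take this window, the square line, and $d^{-1/2}\le\eps\le1/2$. Apply Theorem \ref{ach} with $\eps/2$, $B=1$, $\zeta=1/4$ and $\ell$ arbitrarily small, and Theorem \ref{conv} with $2\eps$. The longest delay compatible with $\eta\ge1-\eps$ then satisfies
\begin{equation}\label{law}
\ln\frac{T_{\max}}{\tau}=\big(1+o(1)\big)\frac{d}{2\ln(d/\eps)}\qquad(d\to\infty).
\end{equation}

\section{The protocol}

In this section and the next we set $W=1$. We may assume $\zeta\le1/10$. We prove (\ref{err}) with $6\zeta$ in place of $\zeta$, which suffices because $\zeta$ is arbitrary. Put
\[
a_0=\frac{2\pi}{\ln(d/\eps)},\qquad Y=\beta^{\zeta},\qquad L=\beta^{1-\zeta},\qquad X_1=1-2\ell .
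\]
Fix a smooth function $H$ that is positive on $(0,X_1)$, zero elsewhere, and symmetric about $X_1/2$. We require $0\le H'\le1$ on the first half, $H(X_1/2)\ge(1-3\ell)/2$, and $H(X)=e^{-1/X}$ for small $X>0$.

We label time by the accumulated carrier phase $x$, and define
\begin{equation}
h(x)=a_0\beta H(x/\beta),\qquad t(x)=\int_0^xe^{h(v)}dv,\qquad \delta=e^{-h},\qquad a=h' .
\end{equation}
Then $\delta=dx/dt$ is the intended detuning from the edge. A prime denotes the derivative of a function with respect to its own argument, and a dot denotes $d/dt$. The flat onset of $H$ gives $|H^{(j)}|\le CH^{1-\zeta}$, hence $|h^{(j)}|\le CL^{-j}(1+h)$. For each fixed $j\ge1$ we therefore have
\begin{equation}\label{slow}
|a|\le a_0,\qquad a^{(j)}=O(\beta^{-j}),\qquad \partial_x^j\sqrt\delta=O(L^{-j}).
\end{equation}

The response of the edge will be expressed through
\begin{equation}\label{P}
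\kappa_0(a,y)=\frac{a}{2\sinh(ay/2)},\qquad
P(a)=\int_0^\infty e^{iy}\Big(\frac1y-\kappa_0\Big)dy,\qquad Q={\rm Re}\,P .
\end{equation}
The function $\kappa_0$, its $a$-derivatives and $a^{-1}\partial_a\kappa_0$, multiplied by any power of $y$, all have the form $y^p\varrho(ay)$ with $\varrho$ a Schwartz function. Their $j$-th $y$-derivatives are $O(y^{p-j})$, uniformly in $a$. Repeated integration by parts thus defines their integrals against $e^{iy}$ at infinity, also for $a=0$. It further shows that a smooth cutoff at $y\sim Y$ changes these integrals by less than any power of $1/Y$. In particular $P$ is smooth and even, and $P(0)=0$. The standard sine transform of $1/\sinh$ gives
\begin{equation}\label{fermi}
{\rm Im}\,P(a)=\frac\pi2-\frac\pi2\tanh\frac{\pi}{|a|}=\frac{\pi}{e^{2\pi/|a|}+1}.
\end{equation}

The applied gradient is $G=\dot k$, where
\begin{equation}\label{k}
k=\beta\left[\ln\frac{1+e^h}{2}-Q(a)\right],\qquad
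G=\beta a\delta\left[\frac1{1+\delta}-\frac{a'Q'(a)}{a}\right].
\end{equation}
The last bracket is positive for large $d$, so $G$ has the sign of $a$. The symmetry of $H$ gives the stated properties of $G$, with $t_r=t(\beta X_1/2)$. On a long stretch of constant $a>0$ one has $t\simeq e^h/a$ and $G\simeq\beta/t$. By (\ref{slow}), the largest Stark shift is only $O(d^\zeta)$ linewidths. Since the shift is linear in $z$, it has the spatial form produced by the quadrupole electrodes of \cite{gem,minar}.

\section{Collapse and revival beyond the natural dephasing time}

We now prove Theorem \ref{ach}. With $\phi=zk(t)$, the field $F=e^{i\phi}E$ obeys
\begin{equation}\label{F}
\partial_zF=(ik-K)F,\qquad K=i\beta\,[\ln(\omega+1+i0)-\ln(\omega+i0)] .
\end{equation}
The two logarithms belong to the two edges of the line. The map
\[
(\U g)(t(x))=\sqrt{\delta(x)}\,e^{-ix}g(x)
\]
is unitary from $L^2(dx)$ to $L^2(dt)$. In the next two lemmas, $g$ is smooth, is supported in an $x$-interval of length $O(\beta)$, and satisfies $\|g^{(j)}\|=O((B/L)^j)$ for each $j\ge0$. Errors are measured in $L^2$ on that interval.

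\subsection{The near edge}

\begin{lemma}\label{near}
With $n(x)=1-aQ'(a)$,
\[
\ln(\omega+i0)\,\U g=\U\Big[\Big(-h+P(a)-\frac{a'Q'(a)}a\Big)g+i\big(ng'+\tfrac12n'g\big)\Big]+O\Big(\frac{Y^4B^2}{L^2}\Big).
\]
\end{lemma}

\begin{proof}
By Frullani's integral, $\ln(\omega+i0)$ maps $F$ to $\int_0^\infty[e^{is}F(t)-F(t-s)]\,ds/s$. Substitute $s=t(x)-t(x-y)$ in the second term. A small lower cutoff $y_0$ corresponds to $s\simeq e^{h(x)}y_0$, which produces a term $-h$. We obtain the exact formula
\begin{equation}\label{exact}
\U^{-1}\ln(\omega+i0)\,\U g=-hg+\int_0^\infty e^{iy}\Big[\frac{g(x)}y-\kappa\,g(x-y)\Big]dy,
\end{equation}
where
\[
\kappa=\frac{e^{[h(x)+h(x-y)]/2}}{t(x)-t(x-y)} .
\]
We split the integral with a smooth cutoff that equals $1$ for $y\le Y$ and $0$ for $y\ge2Y$.

\emph{The distant past, $y\ge Y$.} Put $v=x-y$ and
\[
r=\frac{e^{h(v)}}{t(x)-t(v)},\qquad \tilde r=\frac{e^{h(x)}}{t(x)-t(v)},\qquad\text{so that}\quad\kappa=\sqrt{r\tilde r}.
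\]
Since $|h'|\le1$, we have $\tilde r\le2$. Since $Y^2\le\beta$, we have $h(v+w)=h(v)+a(v)w+O(1)$ for $0\le w\le Y$. Hence
\[
r\le C\Big(\int_0^Ye^{a(v)w}dw\Big)^{-1}\le C\big(|a(v)|+1/Y\big).
\]
If $a(v)\ge0$, the first inequality also gives $r\le Ce^{-a(v)Y/2}$. If $a(v)<0$, then $h$ does not increase to the right of $v$, so $\tilde r\le Cre^{-|a(v)|Y}$. In both cases $\kappa\le Ce^{-|a(v)|Y/4}$.

Next, $\partial_v\kappa=\kappa\,(a(v)/2+r)$ and $\partial_vr=r\,(a(v)+r)$, while $a^{(j)}=O(Y^{-j-1})$ for $j\ge1$. Induction gives
\[
|\partial_v^j\kappa|\le C\big(|a(v)|+1/Y\big)^je^{-|a(v)|Y/4}=O(Y^{-j}).
\]
Each derivative of $g$ or of the cutoff also gains a factor $1/Y$. After $j$ integrations by parts, the distant part of (\ref{exact}) has norm $O(\beta Y^{-j})$. This is negligible for a large fixed $j$.

\emph{The recent past, $y\le2Y$.} Taylor expansion of $h$ about $x$ gives
\[
\frac1\kappa=\int_{-y/2}^{y/2}\exp\Big[aw+a'\Big(\frac{w^2}2-\frac{y^2}8-\frac{yw}2\Big)+O\Big(\frac{y^3}{\beta^2}\Big)\Big]dw .
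\]
The function $S=\int_{-y/2}^{y/2}e^{aw}dw=1/\kappa_0$ satisfies $\partial_a^2S=y^2S/4-(2/a)\partial_aS$. Expanding in $a'$ under the positive weight $e^{aw}$, we find
\[
\kappa=\kappa_0-a'\Big(\frac y2+\frac1a\Big)\partial_a\kappa_0+O\Big(\frac{y^2+y^3}{\beta^2}\Big).
\]
Here $\kappa_0\le1/y$ and the second term is $O(y/\beta)$. We also have $\|g(\cdot-y)-g+yg'\|\le y^2\|g''\|/2$. We may therefore replace $\kappa\,g(x-y)$ by
\[
\kappa_0\,g-y\kappa_0\,g'-a'\Big(\frac y2+\frac1a\Big)(\partial_a\kappa_0)\,g ,
\]
at a total cost $O(Y^2\|g''\|+Y^3\|g'\|/\beta+Y^4/\beta^2)=O(Y^4B^2/L^2)$.

The cutoff can now be removed, as explained after (\ref{P}). Differentiating (\ref{P}) and integrating by parts gives
\[
\int_0^\infty e^{iy}\partial_a\kappa_0\,dy=-P',\qquad\int_0^\infty e^{iy}y\kappa_0\,dy=i(1-aP').
\]
These identities, and the $a$-derivative of the second, yield the lemma with $P$ in place of $Q$ throughout. Finally, (\ref{fermi}) shows that ${\rm Im}\,P'/a$ and ${\rm Im}\,P''$ are $O(d^{-1}\ln^4d)$ for $|a|\le a_0$. They multiply $g'$ or $a'g$, so their contribution lies within the stated error.
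\end{proof}

\subsection{The far edge}

\begin{lemma}\label{far}
With $m(x)=\delta/(1+\delta)$,
\[
\ln(\omega+1+i0)\,\U g=\U\big[\ln(1+\delta)\,g+i\big(mg'+\tfrac12m'g\big)\big]+O\Big(\frac{B^2\ln\beta}{L^2}\Big).
\]
\end{lemma}

\begin{proof}
Write $F=\U g=e^{-ix(t)}A(t)$. From (\ref{slow}) and $\delta\le1$ we have $\dot\delta=O(1/L)$, $\ddot\delta=O(1/L^2)$, $\|\dot A\|=O(B/L)$ and $\|\ddot A\|=O(B^2/L^2)$. Thus, in $L^2(dt)$,
\[
F(t-s)=e^{-ix+i\delta s}\Big[A-s\dot A-\frac i2\dot\delta s^2A\Big]+O\big((1+s^4)B^2/L^2\big).
\]
A fixed multiplier $M\in C_c^\infty$ has a Schwartz kernel. Integrating against that kernel gives
\begin{equation}\label{M}
MF=e^{-ix}\Big[M(\delta)A+iM'(\delta)\dot A+\frac i2M''(\delta)\dot\delta A\Big]+O(B^2/L^2).
\end{equation}
Choose $\xi\in C_c^\infty(-1/2,2)$ equal to $1$ near $[0,1]$. The choice $M=\xi\ln(1+\omega)$ gives the main term of the lemma. The choice $M=\xi$ gives $\|(1-\xi)F\|=O(B^2/L^2)$. This bounds the remainder on $\beta^{-10}\le|\omega+1|\le\beta^{10}$, where the logarithm is $O(\ln\beta)$. At the other frequencies we use $|\hat F(\omega)|\le\|\dot F\|_{L^1}/|\omega|\le C\sqrt\beta/|\omega|$, which leaves a contribution $O(\beta^{-4})$.
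\end{proof}

\subsection{The revival}

Put $N=n-m$. For large $d$ it lies between $0.49$ and $1.01$, and it equals $1/2$ outside $[0,\beta X_1]$. The two lemmas and (\ref{k}) give
\begin{equation}\label{red}
(K-ik)\,\U g=\beta\,\U\Big[i\Big(\ln2+\frac{a'Q'(a)}a\Big)g+Ng'+\tfrac12N'g+({\rm Im}\,P)\,g\Big]+O(B^2\beta^{6\zeta-1}).
\end{equation}
Define $Z$ and $\vartheta$ by $Z(0)=\vartheta(0)=0$, $Z'=1/(\beta N)$ and $\vartheta'=-a'Q'(a)/(aN)$. Let $T$ be the time at which $Z=1$, and set
\begin{equation}\label{ansatz}
g(z,x)=e^{i\vartheta(x)-i\beta z\ln2}\sqrt{Z'(x)/\ell}\;f\Big(\frac{Z(x)-z}{\ell}\Big).
\end{equation}
For $0\le z\le1$ this function has unit norm, and $\U g$ is supported in $I$. The corresponding $x$-interval has length $O(\beta)$, and the derivative bounds required by the lemmas follow from (\ref{slow}). At $z=0$ we have $\U g=E_{\rm in}$, because $Z=2t/\beta$ for $t\le0$.

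Differentiation of (\ref{ansatz}) shows that $\partial_zg$ cancels every term in the bracket of (\ref{red}) except the last. By (\ref{fermi}),
\[
\beta\,{\rm Im}\,P\le\frac d2e^{-2\pi/a_0}=\frac\eps2 .
\]
So $\U g$ solves (\ref{F}) on $I$ with a residual of norm at most $\eps/2+CB^2\beta^{6\zeta-1}$. Propagation is contractive, so by Duhamel's formula the same bound holds for $\|F-\U g\|$ at $z=1$.

It remains to identify the output. As $d\to\infty$, we have $a_0\to0$ and $a_0\beta\to\infty$, uniformly in $\eps$. Hence $N(\beta X)\to1$ for $0<X<X_1$, and bounded convergence gives $Z(\beta X_1)\to1-2\ell$. At $z=1$ the function (\ref{ansatz}) is supported in $1-\ell\le Z\le1$, which is after the gradient has been switched off. In that region $k=0$, $\delta=1$, $\vartheta$ is constant and $Z=1+2(t-T)/\beta$. Therefore $e^{-ik}\U g=e^{i\theta}E_{\rm in}(\cdot-T)$, with $\theta$ independent of $f$. This proves (\ref{err}).

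Finally, $|h'|\le1$ gives
\[
\ln T\ge\max h-1\ge(1-3\ell)\frac{d}{2\ln(d/\eps)}-1 .
\]
Since $\ln\tau\le\ln d$, inequality (\ref{time}) follows for large $d$. This completes the proof of Theorem \ref{ach}.

\subsection{Visibility and imperfections}

The same proof applies with $a_0=0$, that is, without any field. The pulse then leaves the crystal by the time $\beta/2$, apart from an energy $O(B^2d^{\zeta-1})$. At the delay $T$ of Theorem \ref{ach}, the ratio of revived to unperturbed energy therefore diverges with $d$ at fixed $B$. This ratio is the weak-field counterpart of the visibility of \cite{minar}, for which ideal rephasing gives the value $1$.

Homogeneous decay of the coherence at a rate $\gamma$ replaces $K$ by $e^{-\gamma t}Ke^{\gamma t}$. So does a Lorentzian blurring of the line with half-width $\gamma$. If $\gamma\tau\le1$, Theorem \ref{ach} applies to $e^{\gamma t}E_{\rm in}$ after normalization, with larger constants $C_j$. The revived amplitude is then multiplied by $e^{-\gamma T}$, and the bound on its relative error by at most $e^{\gamma\tau}$. Blurring with a centred distribution of variance $\gamma^2$ changes $c(s)$ by at most $\beta\gamma^2s$, because $|c(s)|\le2\beta/s$. By Duhamel's formula, this adds at most $\beta\gamma^2(T+\tau)^2/2$ to (\ref{err}). The storage time is thus set by the sharpness of the edge and by $d$, and can far exceed the inverse width of the line.

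A centrosymmetric host has a second class of ions with the opposite Stark shift. A uniform bias $\Delta_b$ detunes its line by $2\Delta_b$ from that of the first class. One integration by parts in (\ref{prop}) shows that, at fixed $d$, this class adds $O(1/\Delta_b)$ to the residual. Theorem \ref{ach} therefore holds for a sufficiently large bias, with $d$ the depth of one class.

\section{The limit of electric control}

We now allow arbitrary Stark shifts. We use an exponential weight, in the manner of Combes and Thomas \cite{ct}. Such a weight commutes with every Stark phase. Let $u(t)$ be increasing on $I$, let $\lambda>0$, and put $\psi=e^{i\phi+\lambda u}E$. Since $c(-s)=c(s)^*$, equation (\ref{prop}) gives
\begin{equation}\label{energy}
\partial_z\|e^{\lambda u}E\|^2=-\iint\psi^*(t)\,c(t-s)\,e^{\lambda|u(t)-u(s)|}\,\psi(s)\,dt\,ds .
\end{equation}
We will bound the right side for every $\psi\in L^2(I)$. The bound then also holds for an average over ion classes.

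\subsection{Single-peaked lines}

To prove Theorem \ref{conv}, take $\lambda\le1/4$ and
\[
u(t)=\ln\frac{t+2\tau}{T+\tau-t}\qquad\text{on}\quad J=(-2\tau,T+\tau).
\]

\emph{One edge.} Let $D$ be the operator with kernel
\[
\frac{e^{\lambda|u(t)-u(s)|}-1}{2\pi i(t-s)}
\]
on $J\times J$, and zero elsewhere. Let $\Pi_\pm$ project on positive and negative frequencies. The unitary change of variable from $t$ to $u$ turns the kernel $1/(t-s)$ into $1/[2\sinh((u-u')/2)]$. This is the classical diagonalization of the finite Hilbert transform \cite{kp}. On $e^{-i\nu u}$, the operator $1_J\Pi_\pm1_J$ therefore acts as multiplication by $1/(e^{\mp2\pi\nu}+1)$, and $D$ acts as multiplication by
\[
b(\nu)=\frac1\pi\int_0^\infty q(y)\sin\nu y\,dy,\qquad q(y)=\frac{e^{\lambda y}-1}{2\sinh(y/2)} .
\]
We have $q(0)=\lambda$, and $q$, $q'$, $q''$ are $O(\lambda e^{-y/8})$. Hence $|b|\le C_*\lambda$ for an absolute constant $C_*$, and two integrations by parts give
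\begin{equation}\label{b}
b(\nu)=\frac{\lambda}{\pi\nu}+O(\lambda/\nu^2).
\end{equation}
For small $\lambda$, define $\nu_0$ by $e^{2\pi\nu_0}+1=1/(C_*\lambda)$. For $\nu\le\nu_0$ we have $b\le1/(e^{2\pi\nu}+1)$. For $\nu>\nu_0$ we use (\ref{b}). Since $b$ is odd, it follows that
\begin{equation}\label{key}
\pm D\le\mu+1_J\Pi_\mp1_J,\qquad
\mu=\frac{2\lambda}{\ln(1/\lambda)}\Big(1+\frac{C}{\ln(1/\lambda)}\Big).
\end{equation}

We also need a bound on $D\partial_t$. In the variable $u$, the operator $\partial_t$ becomes $\varphi\mapsto\partial_u(p\varphi)-\frac12(\partial_up)\varphi$, where $p=\dot u$ and $|\partial_up|\le p$. Both $b$ and $\nu b$ are $O(\lambda)$. If $\varphi$ is supported within $\tau/2$ of $I$, then $p\le4/\tau$ on its support, and so
\begin{equation}\label{Ddt}
\|D\dot\varphi\|\le C\lambda\|\varphi\|/\tau .
\end{equation}

\emph{Two edges.} Consider a square line of unit depth on $[\omega_1,\omega_2]$, and let $\Pi$ project on this band. Its kernel is $c(s)=(e^{-i\omega_1s}-e^{-i\omega_2s})/(2\pi is)$. For $\|\psi\|=1$, the right side of (\ref{energy}) equals
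\begin{equation}\label{layer}
-\|\Pi\psi\|^2+\langle\psi,D_2\psi\rangle-\langle\psi,D_1\psi\rangle,\qquad D_j=e^{-i\omega_jt}De^{i\omega_jt}.
\end{equation}
This is at most $2C_*\lambda$ for any width. Suppose now that $\omega_2-\omega_1\ge W$. Choose non-negative multipliers $\chi_1,\chi_2$, smooth on the scale $W$, with $\chi_1^2+\chi_2^2=1$. We let $\chi_2$ rise from $0$ to $1$ on an interval of length $W/3$ centred in the band. Away from $t=0$, their kernels are $O(W|Wt|^{-5})$. Since $W\tau\ge d$, the part of $\chi_j\psi$ lying more than $\tau/4$ from $I$ has norm $O(d^{-4})$.

Shift frequencies so that $\omega_2=0$. The function $(1-\chi_2)\psi$ contains only frequencies below $-W/3$, so it equals $\dot R$ with $\|R\|\le3/W$. Let $\xi(t)$ be a smooth cutoff that equals $1$ within $\tau/4$ of $I$, vanishes beyond $\tau/2$, and has $\dot\xi=O(1/\tau)$. Writing
\[
\dot R=\partial_t(\xi R)-\dot\xi R+(1-\xi)\dot R
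\]
and using (\ref{Ddt}), we get $\|D(1-\chi_2)\psi\|\le C\lambda/d$. We may thus replace $\psi$ by $\chi_2\psi$ and apply (\ref{key}). The factors $1_J$ cost $O(d^{-4})$, and $\Pi_-\chi_2=\Pi\chi_2$. The result is
\[
\langle\psi,D_2\psi\rangle\le\mu\|\chi_2\psi\|^2+\|\Pi\chi_2\psi\|^2+C(\lambda/d+d^{-4}).
\]
The other sign in (\ref{key}) gives the same bound for $-\langle\psi,D_1\psi\rangle$, with $\chi_1$ in place of $\chi_2$. On adding the two, the projector terms cancel the absorption term in (\ref{layer}). Thus (\ref{layer}) is at most $\mu+C(\lambda/d+d^{-4})$.

\emph{The full line.} A single-peaked line is a superposition of square lines,
\[
\alpha=\int_0^d1_{\{\alpha>y\}}\,dy ,
\]
and the layers with $y<d-1$ have width at least $W$. For $\lambda\ge d^{-2}$, integration over the layers gives
\[
\partial_z\|e^{\lambda u}E\|^2\le(d\mu+C\lambda)\,\|e^{\lambda u}E\|^2 .
\]
On the input window $u\le-\ln(T/2\tau)$, and on the output window $u\ge\ln(T/2\tau)$. Hence $\eta\,(T/2\tau)^{4\lambda}\le e^{d\mu+C\lambda}$. With $\eta\ge e^{-\eps}$ this becomes
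\[
\ln\frac T{2\tau}\le\frac{d}{2\ln(1/\lambda)}\Big(1+\frac C{\ln(1/\lambda)}\Big)+\frac{\eps}{4\lambda}+C .
\]
Choose $\lambda=\eps\ln^2d/d$. Then $\ln(1/\lambda)=\ln(d/\eps)-2\ln\ln d$ and $\eps/4\lambda=d/(4\ln^2d)$. This gives (\ref{upper}) and proves Theorem \ref{conv}.

\subsection{Lorentzian and Gaussian lines}

The effect is absent for the two standard line shapes, whatever electric control is applied.

\begin{proposition}
Let $d\ge1$ and $\eta\ge1/2$. For arbitrary Stark shifts, $T/\tau\le1+d$ for a Lorentzian line and $T/\tau\le Cd^2$ for a Gaussian line.
\end{proposition}

\begin{proof}
The kernels are $c(s)=\frac12d\gamma e^{-\gamma|s|}$ and $c(s)=d\gamma e^{-\gamma^2s^2/2}/\sqrt{2\pi}$. Use (\ref{energy}) on $[-\tau,0]$ with $\lambda=0$. Since $|c|\le c(0)$, an energy of at least $1-c(0)\tau$ leaves the crystal before $t=0$. So $\eta\le c(0)\tau$, and $\tau\ge1/(d\gamma)$ in both cases.

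Now take $u=t$. For the Lorentzian line and $\lambda=\gamma$, the kernel in (\ref{energy}) is a positive constant. Hence $\eta\le e^{-2\gamma(T-\tau)}$. For the Gaussian line and $\lambda=\gamma/d$, the kernel differs from the positive semidefinite kernel $c(t-s)$ by an operator of norm at most $\int|c(s)|(e^{\lambda|s|}-1)\,ds\le C$. Hence $T-\tau\le Cd/\gamma$. Combining each bound with $\tau\ge1/(d\gamma)$ gives the result.
\end{proof}

\section{Conclusion}

We have shown that the free decay of an inhomogeneous line does not in general bound the revivals that electric fields can produce. At a sharp spectral edge, one field gradient with one change of polarity returns a faithful copy of a pulse after a time exponential in $d/\ln d$, in units of the pulse duration. Equation (\ref{law}) gives the exponent to leading order, and no Stark modulation of a single-peaked line can improve it. A frequency comb with the same ratio $T/\tau$ would need exponentially many teeth.

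The result is asymptotic. We have not optimized the constants or determined the depth at which the protocol overtakes a constant gradient, and we claim no gain for the unprepared crystal with $d=2$ used in \cite{minar}. The protocol needs a prepared edge with a transparent region beside it, and its absolute storage time remains limited by the optical coherence time. Its proven capacity is nearly $\sqrt d$ modes, compared with order $d$ for the gradient echo. Whether a larger capacity is compatible with the optimal storage time remains open.

\begin{thebibliography}{99}
\bibitem{crib} S. A. Moiseev and S. Kr\"oll, Phys. Rev. Lett. {\bf 87}, 173601 (2001); B. Kraus {\it et al.}, Phys. Rev. A {\bf 73}, 020302 (2006).
\bibitem{gem} A. L. Alexander {\it et al.}, Phys. Rev. Lett. {\bf 96}, 043602 (2006); G. H\'etet {\it et al.}, Phys. Rev. Lett. {\bf 100}, 023601 (2008).
\bibitem{minar} J. Min\'a\v{r}, B. Lauritzen, H. de Riedmatten, M. Afzelius, C. Simon, and N. Gisin, arXiv:0907.2344 (2009).
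\bibitem{lauritzen} B. Lauritzen {\it et al.}, Phys. Rev. Lett. {\bf 104}, 080502 (2010).
\bibitem{hedges} M. P. Hedges, J. J. Longdell, Y. Li, and M. J. Sellars, Nature {\bf 465}, 1052 (2010).
\bibitem{sangouard} N. Sangouard, C. Simon, M. Afzelius, and N. Gisin, Phys. Rev. A {\bf 75}, 032327 (2007).
\bibitem{iakoupov} I. Iakoupov and A. S. S{\o}rensen, arXiv:1301.0705 (2013).
\bibitem{kaviani} H. Kaviani {\it et al.}, arXiv:1304.3166 (2013).
\bibitem{semm} A. Arcangeli, A. Ferrier, and Ph. Goldner, Phys. Rev. A {\bf 93}, 062303 (2016).
\bibitem{xu} Z. Xu {\it et al.}, arXiv:2605.11786 (2026).
\bibitem{afc} M. Afzelius, C. Simon, H. de Riedmatten, and N. Gisin, Phys. Rev. A {\bf 79}, 052329 (2009).
\bibitem{horvath} S. P. Horvath {\it et al.}, arXiv:2006.00943 (2020).
\bibitem{gelmini} A. Gelmini Rodriguez {\it et al.}, arXiv:2608.13177 (2026).
\bibitem{sun} W. Sun {\it et al.}, arXiv:2609.19807 (2026).
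\bibitem{protection} I. Diniz {\it et al.}, arXiv:1101.1842 (2011); Z. Kurucz, J. H. Wesenberg, and K. M{\o}lmer, Phys. Rev. A {\bf 83}, 053852 (2011).
\bibitem{yanik} M. F. Yanik and S. Fan, Phys. Rev. Lett. {\bf 92}, 083901 (2004).
\bibitem{hetet} G. H\'etet, J. J. Longdell, M. J. Sellars, P. K. Lam, and B. C. Buchler, arXiv:0801.3860 (2008).
\bibitem{lauro} R. Lauro, T. Chaneli\`ere, and J.-L. Le Gou\"et, arXiv:0902.2657 and arXiv:0902.2663 (2009).
\bibitem{li} Q. Li {\it et al.}, Phys. Rev. A {\bf 95}, 032104 (2017).
\bibitem{hawking} S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{ct} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\bibitem{kp} W. Koppelman and J. D. Pincus, Math. Z. {\bf 71}, 399 (1959).
\end{thebibliography}

\end{document}
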